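\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\tfiber}{\operatorname{tfiber}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A counting proof of Munson's theorem on higher Hopf invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munson showed that the total higher Hopf invariant, defined on maps from a closed $p$-manifold to the $k$th cross effect of the identity at $S^{n-1}$, is $((k+1)(n-2)-p)$-connected. We give a short proof from textbook facts. It consists of taking the logarithm of a Poincar\'e series and writing down a map of degree $\pm1$. It uses neither Johnson's theorem, nor the Hilton--Milnor theorem, nor the higher Blakers--Massey theorem. It gives one more degree of connectivity, and shows that this cannot be improved in general.
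\end{abstract}

\maketitle

\section{Introduction}

Let $K=\{1,\dots,k\}$ and let $S_1,\dots,S_k$ be copies of $S^{n-1}$. For $A\subset K$ put $W_A=\bigvee_{i\in A}S_i$. Collapsing summands makes $R\mapsto W_{K-R}$ a cube of based spaces. Its total homotopy fiber
\[
F=\tfiber(R\mapsto W_{K-R})
\]
is the $k$th cross effect of the identity functor at $S^{n-1}$. Write $Q=\Omega^\infty\Sigma^\infty$. For a virtual bundle $\xi$ over $P$, write $P^\xi$ for the Thom spectrum. The infinite loop space $\Omega^\infty P^\xi$ is denoted $Q_+T(P;\xi)$ in \cite{Mu}.

\begin{theorem}
Let $k\ge1$ and $n\ge3$, and let $P$ be a smooth closed manifold of dimension $p$. The total higher Hopf invariant
\[
H_k\colon \Map_*(P_+,F)\longrightarrow\prod_{(k-1)!}\Omega^\infty P^{\,\epsilon^{k(n-2)+1}-TP}
\]
is $((k+1)(n-2)+1-p)$-connected. If $k\ge2$ and $P$ is a point, no map between these two spaces is more highly connected.
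\end{theorem}

Munson's theorem \cite[Theorem 1.1]{Mu} is the connectivity $(k+1)(n-2)-p$ for the same map. It is trivial for $n\le2$, as we note at the end of the proof. At the end of \cite[\S3.1]{Mu} he asks whether the estimate can be improved by one.

\subsection*{Previous results}
The first nonzero homotopy group of $F$ has been known since Barratt and Whitehead \cite{BW}. Koschorke \cite[Theorem 3.1]{Ko} proved a version of the theorem for homotopy groups. At the level of spaces, the following arguments are known.

\begin{itemize}
\item Munson deduces his theorem from Johnson's \cite[Theorem 2.2]{Jo}. Johnson determines the homotopy type of a certain quotient of the cube $I^{k(k-1)}$. She then lifts iterated commutators to the total fiber by coherent null-homotopies, evaluates her map on these lifts, and applies the Hilton--Milnor theorem.
\item Kosanovi\'c \cite{Ks} recently gave a new proof of Johnson's result. It uses spaces of weighted trees and a Samelson bracket on total fibers, and again the Hilton--Milnor theorem.
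\item Klein and Williams \cite[Theorem C]{KW} prove a general theorem on multi-relative intersections. They use fiberwise Poincar\'e duality and higher Blakers--Massey theory. For $k$ points in an $n$-disk, their theorem gives a map with the source, target and connectivity stated above.
\end{itemize}

The Hilton--Milnor theorem by itself decomposes $\Omega F$ and accounts for the number $(k-1)!$; see \cite[\S8]{G3}. One must then still construct a map on $F$ and evaluate it.

\subsection*{What is new}
The contribution of this paper is the proof. The map is due to Johnson and Munson, and the improved numerical bound already occurs in \cite{KW}. We replace the machinery above by two observations.

\begin{enumerate}
\item The space $\Omega W_K$ is a product of looped cross effects, and its Poincar\'e series is $1/(1-ku)$. Taking logarithms gives the homology of $\Omega F$. This yields at once the connectivity of $F$, the rank $(k-1)!$, and the gap that determines the stable range.
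\item After this count, it suffices to prove surjectivity on one homotopy group. This can be checked on the fiber of a \emph{single edge} of the cube. There a plain product of loops can be used in place of an iterated commutator, and each point that matters has exactly one preimage.
\end{enumerate}

No free Lie algebras, Whitehead or Samelson products, partition complexes or coherent null-homotopies are needed. The papers \cite{Jo,Ks,KW} also treat more general situations, which we do not address.

The splitting in (1) is the standard cross-effect decomposition of Eilenberg and Mac Lane. The count is in the spirit of Witt's formula, and of Arone and Kankaanrinta's view of the Goodwillie tower as a logarithm \cite{AK}. Defining Hopf invariants by evaluating a path at ordered times goes back to Boardman and Steer \cite{BS}. The spheres used in (2) are suggested by the description of the fiber of $X\vee Y\to Y$ as $X\wedge(\Omega Y)_+$ \cite{Gr}, although we do not need that result.

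\subsection*{Conventions and tools}
Homology has integer coefficients, and $I=[0,1]$. A map is \emph{$c$-connected} if all its homotopy fibers are $(c-1)$-connected. We use the Hurewicz and K\"unneth theorems, one Serre spectral sequence with two columns, and the following classical facts.

\begin{itemize}
\item \emph{Freudenthal.} For $r\ge1$, the map $S^r\to QS^r$ is $(2r-1)$-connected.
\item \emph{Whitehead.} A map of simply connected spaces is $c$-connected if and only if it is bijective on $H_q$ for $q<c$ and surjective on $H_c$.
\item \emph{Atiyah duality} \cite[\S3]{At}. For a smooth closed manifold $P$, the Spanier--Whitehead dual of $P_+$ is $P^{-TP}$. Suspending $d$ times and applying $\Omega^\infty$ gives
\begin{equation}\label{atiyah}
\Map_*(P_+,QS^d)\simeq\Omega^\infty P^{\,\epsilon^d-TP}.
\end{equation}
\end{itemize}

Throughout, we put
\[
m=n-2\ge1,\qquad d=km+1,\qquad W=W_K.
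\]
Let $e_i\colon W\to W$ collapse $S_i$ and fix the other summands. The maps $e_i$ are commuting idempotents, and we use the same letters for the maps they induce. For $x\in W$, let $x_i\in S_i$ be the projection of $x$ to the $i$th summand. At most one $x_i$ differs from the basepoint.

\section{The map}

A point of $F$ is a family of maps $\Phi_R\colon I^R\to W_{K-R}$, for $R\subset K$, subject to two conditions. First, $\Phi_R$ takes the value $*$ wherever some coordinate is $1$. Second, for $R'\subset R$, setting the coordinates outside $R'$ equal to $0$ in $\Phi_R$ gives $\Phi_{R'}$ followed by the collapse. Equivalently, $F$ is obtained by taking homotopy fibers in one direction of the cube at a time \cite[\S1]{G2}.

The homotopy fiber of the first edge $W\to W_{K-\{1\}}$ is
\[
G=\{(x,\omega)\mid x\in W,\ \ \omega\colon I\to W_{K-\{1\}},\ \ \omega(0)=e_1x,\ \ \omega(1)=*\}.
\]
There is a projection $F\to G$, given by $\Phi\mapsto(\Phi_\emptyset,\Phi_{\{1\}})$.

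For each of the $(k-1)!$ permutations $\sigma$ of $\{2,\dots,k\}$, let
\[
\Delta_\sigma=\{(t_2,\dots,t_k)\mid 0\le t_{\sigma(2)}\le\dots\le t_{\sigma(k)}\le1\}.
\]
For $(x,\omega)\in G$ define $h_\sigma(x,\omega)\colon\Delta_\sigma\to S_1\wedge\dots\wedge S_k=S^{d+k-1}$ by
\begin{equation}\label{hopf}
h_\sigma(x,\omega)(t)=x_1\wedge\omega(t_2)_2\wedge\dots\wedge\omega(t_k)_k .
\end{equation}
This is the basepoint on $\partial\Delta_\sigma$. Indeed, if $t_i=1$ then $\omega(t_i)=*$. If $t_i=0$, or if $t_i=t_j$ with $i\ne j$, then two of the factors are different projections of one point of $W$, so one of them is $*$.

Since $\Delta_\sigma/\partial\Delta_\sigma\cong S^{k-1}$, we obtain based maps $h_\sigma\colon G\to\Omega^{k-1}S^{d+k-1}\to QS^d$. Define
\[
h\colon F\longrightarrow G\xrightarrow{\ (h_\sigma)\ }Z:=\prod_\sigma QS^d .
\]
The map $H_k$ is $\Map_*(P_+,h)$ followed by \eqref{atiyah} in each factor.

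To see that this is Munson's map, recall that Johnson's map sends $\Phi$ to the function $[t_{ij}]\mapsto\bigwedge_i\Phi_{K-\{i\}}((t_{ij})_{j\ne i})$. Munson obtains his $(k-1)!$ components by setting $t_{ij}=0$ for $j\neq1$, restricting $(t_{21},\dots,t_{k1})$ to the simplices $\Delta_\sigma$, and stabilizing \cite[\S\S3.2, 5.2]{Mu}. By the second condition on $\Phi$, the result is \eqref{hopf} with $t_i=t_{i1}$. This comparison is not used in the proof.

\section{The homology of $\Omega F$}

For $B\subset A\subset K$, let $F(B,A)$ be the total fiber of the cube $R\mapsto W_{A-R}$, where $R$ ranges over the subsets of $B$. Put $F_A=F(A,A)$. Thus $F=F_K$ and $G=F(\{1\},K)$.

\begin{lemma}\label{split}
The space $F(B,A)$ is simply connected. Its projection to $W_A$ identifies $\pi_*F(B,A)$ with the subgroup $\bigcap_{i\in B}\ker e_i$ of $\pi_*W_A$. Moreover, there is a weak equivalence
\begin{equation}\label{product}
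\prod_{\emptyset\ne A\subset K}\Omega F_A\longrightarrow\Omega W.
\end{equation}
\end{lemma}

\begin{proof}
We have $F(\emptyset,A)=W_A$. For $i\in A-B$, the space $F(B\cup\{i\},A)$ is the homotopy fiber of the map $F(B,A)\to F(B,A-\{i\})$ that collapses $S_i$. This map has a section, induced by inclusion of wedge summands. So the homotopy groups of its fiber are the kernels of the induced homomorphisms. The first two claims follow by induction on $|B|$.

The map $\prod_{i\notin A}e_i$ retracts $W$ onto $W_A$. Hence $F_A\to W_A\subset W$ identifies $\pi_*F_A$ with the subgroup of $\pi_*W$ on which $e_i=0$ for $i\in A$ and $e_i=1$ for $i\notin A$. The $e_i$ are commuting idempotents, so $\pi_*W$ is the direct sum of these subgroups. The one for $A=\emptyset$ is zero. Looping the maps $F_A\to W$ and multiplying them in any fixed order therefore gives the weak equivalence \eqref{product}.
\end{proof}

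\begin{lemma}\label{count}
The reduced homology of $\Omega F$ is free and is concentrated in the degrees $km,(k+1)m,(k+2)m,\dots$. It has rank $(k-1)!$ in degree $km$, and it is nonzero in degree $(k+1)m$.
\end{lemma}

\begin{proof}
The Serre spectral sequence of the path fibration over $W$ has only the columns $0$ and $m+1$. It gives $H_q(\Omega W)\cong H_{q-m}(\Omega W)^{\oplus k}$ for $q>0$. So $H_*(\Omega W)$ is free of rank $k^r$ in degree $rm$, and zero in degrees not divisible by $m$.

By \eqref{product}, each $H_*(\Omega F_A)$ is a direct summand of $H_*(\Omega W)$. It is therefore free, of finite type, and concentrated in degrees divisible by $m$. It depends only on $j=|A|$, so we may put
\[
f_j(u)=\sum_{r\ge0}\rank H_{rm}(\Omega F_A)\,u^r\ \in\ 1+u\Z[[u]].
\]
By \eqref{product} and the K\"unneth theorem,
\[
\prod_{j=1}^k f_j(u)^{\binom kj}=\frac1{1-ku}\qquad\text{for every }k\ge1.
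\]
Write $\log f_j(u)=\sum_{r\ge1}s(r,j)\,u^r/r$. Taking logarithms gives
\[
\sum_{j=1}^k\binom kj s(r,j)=k^r\qquad\text{for all }k,r\ge1.
\]
These equations determine $s(r,k)$ by induction on $k$. The numbers of surjections from an $r$-element set to a $j$-element set satisfy them, as one sees by sorting the maps $\{1,\dots,r\}\to K$ by their image. So $s(r,k)$ is the number of surjections $\{1,\dots,r\}\to K$.

This number is $0$ for $r<k$, is $k!$ for $r=k$, and is positive for $r>k$. Exponentiating, we get
\[
f_k(u)=1+(k-1)!\,u^k+b\,u^{k+1}+\cdots\qquad\text{with }b>0.\qedhere
\]
\end{proof}

\section{Surjectivity on $\pi_d$}

\begin{lemma}\label{onto}
For $k\ge2$, the homomorphism $h_*\colon\pi_dF\to\pi_dZ=\Z^{(k-1)!}$ is surjective.
\end{lemma}

\begin{proof}
\emph{Reduction to $G$.} For $i\ge2$, the map $e_i$ acts on $G$ by $(x,\omega)\mapsto(e_ix,e_i\omega)$. The composite $h_\sigma e_i$ is constant, because the $i$th factor in \eqref{hopf} becomes $*$. So for any $\alpha\in\pi_dG$, the class
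\[
(1-e_2)\cdots(1-e_k)\,\alpha
\]
has the same image in $\pi_dZ$ as $\alpha$. This class is killed by $e_2,\dots,e_k$, so it comes from $\pi_dF$ by Lemma~\ref{split}. It thus suffices to show that $\pi_dG\to\pi_dZ$ is surjective.

\emph{A sphere in $G$ for each permutation $\tau$.} Write $S_1=D^{m+1}/\partial D^{m+1}$, and write $S_i=S^m\wedge(I/\partial I)$ for $i\ge2$. Let $M=(S^m)^{k-1}$. For $z=(z_2,\dots,z_k)\in M$, let $\lambda_z$ be the loop in $W_{K-\{1\}}$ obtained by concatenating the loops $t\mapsto z_i\wedge t\in S_i$ in the order $i=\tau(2),\dots,\tau(k)$, giving equal time to each. Let $J_i\subset I$ be the open time interval given to the loop in $S_i$.

Since $S^m\times\R\cong\R^{m+1}-\{0\}$, the space $S^m\times\R^l$ embeds as an open subset of $\R^{m+l}$ for every $l\ge1$. Applying this $k-1$ times, we regard $M\times\R^{m+1}$ as an open subset of $\R^d\subset S^d$. Define $a_\tau\colon S^d\to G$ by
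\[
a_\tau(z,v)=
\begin{cases}
\bigl([v],\ \lambda_z\bigr)&\text{if }|v|\le1,\\[2pt]
\bigl(\lambda_z(s),\ t\mapsto\lambda_z(s+(1-s)t)\bigr)&\text{if }|v|=1+s,\ 0\le s\le1,
\end{cases}
\]
where $[v]\in S_1$, and by sending the rest of $S^d$ to the basepoint. Both formulas give points of $G$. They agree when $|v|=1$, and the second gives the basepoint when $|v|=2$. As $M$ is compact, $a_\tau$ is a continuous based map.

\emph{Its Hopf invariants.} The class of $h_\sigma a_\tau$ in $\pi_dQS^d=\Z$ is the degree of the adjoint map of $(d+k-1)$-spheres
\[
g\colon S^d\wedge(\Delta_\sigma/\partial\Delta_\sigma)\longrightarrow S_1\wedge\dots\wedge S_k.
\]
The first factor in \eqref{hopf} is $*$ except at the points $(z,v)$ with $|v|<1$. At those points
\[
g(z,v,t)=[v]\wedge\lambda_z(t_2)_2\wedge\dots\wedge\lambda_z(t_k)_k .
\]
So $g$ differs from the basepoint exactly where
\begin{equation}\label{cell}
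|v|<1,\qquad z_i\ne*\ \text{ and }\ t_i\in J_i\quad\text{for } i=2,\dots,k.
\end{equation}
The conditions $t_i\in J_i$ force $0<t_{\tau(2)}<\dots<t_{\tau(k)}<1$. Hence $g$ is constant if $\sigma\ne\tau$.

If $\sigma=\tau$, then on the open set \eqref{cell} the map $g$ is the product of the homeomorphisms
\[
\operatorname{int}D^{m+1}\to S_1-\{*\}\qquad\text{and}\qquad(S^m-\{*\})\times J_i\to S_i-\{*\}.
\]
So $g$ is a homeomorphism over the complement of the basepoint, and has degree $\pm1$. Thus the classes $[a_\tau]$ map, up to sign, to the standard basis of $\Z^{(k-1)!}$.
\end{proof}

\section{Proof of the theorem}

Put $c=(k+1)m+1$. We first show that $h\colon F\to Z$ is $c$-connected. For $k=1$, the map $h$ is $S^{m+1}\to QS^{m+1}$, and this is Freudenthal's theorem. So let $k\ge2$. Then $km\ge2$ and $(k+1)m<2km$.

The space $\Omega F$ is connected by Lemma~\ref{split}, and its fundamental group is abelian. By Lemma~\ref{count} and the Hurewicz theorem, it is $(km-1)$-connected and $\pi_dF=\pi_{km}\Omega F\cong\Z^{(k-1)!}$. The space $\Omega Z\simeq\prod_\sigma QS^{km}$ is also $(km-1)$-connected. By Lemma~\ref{onto}, $\Omega h$ induces on $\pi_{km}=H_{km}$ a surjection between free abelian groups of the same finite rank. Such a surjection is an isomorphism.

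Above this degree, Lemma~\ref{count} gives
\[
H_q(\Omega F)=0\qquad\text{for }km<q<(k+1)m.
\]
The map $S^{km}\to QS^{km}$ is $(2km-1)$-connected, hence surjective on homology in degrees below $2km$. With the K\"unneth theorem this gives
\[
H_q(\Omega Z)=0\qquad\text{for }km<q\le(k+1)m.
\]
So $\Omega h$ is bijective on $H_q$ for $q<(k+1)m$ and surjective for $q=(k+1)m$. By Whitehead's theorem it is $(k+1)m$-connected. Since $F$ and $Z$ are connected, $h$ is $c$-connected.

Now give $P$ a CW structure of dimension $p$. A lifting problem for $\Map_*(P_+,h)$ on the pair $(D^j,S^{j-1})$ is a lifting problem for $h$ on $(D^j\times P,S^{j-1}\times P)$. The relative cells of this pair have dimension at most $j+p$, so the problem can be solved up to homotopy whenever $j+p\le c$. Thus $\Map_*(P_+,h)$ is $(c-p)$-connected. By \eqref{atiyah} so is $H_k$, and
\[
c-p=(k+1)(n-2)+1-p.
\]

Finally, let $k\ge2$ and let $P$ be a point. A $(c+1)$-connected map $F\to Z$ would give an isomorphism $H_{(k+1)m}(\Omega F)\cong H_{(k+1)m}(\Omega Z)$. The first group is nonzero by Lemma~\ref{count}, and the second is zero. So no such map exists. \qed

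\medskip
\noindent\emph{The cases $n\le2$ of Munson's statement.} For $n=2$, formula \eqref{hopf} still defines $h$. It is $0$-connected because $Z=\prod_\sigma QS^1$ is connected, so $H_k$ is $(-p)$-connected, which is Munson's bound. For $n=1$ his bound is at most $-2$ and imposes no condition.

\end{document}
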